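\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bM}{\bar{M}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Guan's Estimate]
{A Short Proof of Guan's Second Order Estimate
for Fully Nonlinear Elliptic Equations on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.~Guan's global bound for the second derivatives
of solutions to concave Hessian type equations on a compact Riemannian
manifold, with or without boundary. Concavity enters only through the
tangent plane inequality. Writing that inequality in a rotating frame cancels
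the troublesome third order terms, and the maximum principle then
applies without any splitting into cases.

{\em Mathematics Subject Classification (2020):} 35B45, 35J60, 58J05.

{\em Keywords:} Hessian type equations; {\em a priori} estimates;
subsolutions; concavity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-I}

The purpose of this paper is to simplify the proof of the global second order
estimate of Guan~\cite[Theorem 1.1]{Guan14}. Results of \cite{Guan14} are
numbered here as in its arXiv version; none of them is used in our argument.

Throughout, $\bM = M \cup \partial M$ is a compact manifold of dimension
$n \geq 2$ with Riemannian metric $g$ and smooth, possibly empty, boundary.
Given a smooth symmetric $(0,2)$ tensor $\chi$ on $\bM$, the equation under
study is
\begin{equation}
\label{eq}
f (\lambda [\nabla^2 u + \chi]) = \psi (x, u) \;\; \mbox{in $M$},
\end{equation}
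where $\lambda [\,\cdot\,]$ stands for the eigenvalues relative to $g$.

The setting is that of Caffarelli, Nirenberg and Spruck~\cite{CNS3}. Thus $f$
is a smooth symmetric function on an open, convex, symmetric cone
$\Gamma \subsetneq \bfR^n$ which has its vertex at the origin and contains the
positive orthant $\Gamma_n$, and
\begin{equation}
\label{ell}
f_i := \partial f/\partial \lambda_i > 0 \;\; \mbox{in $\Gamma$},
\;\; 1 \leq i \leq n,
\end{equation}
\begin{equation}
\label{conc}
\mbox{$f$ is concave in $\Gamma$}.
\end{equation}
A function $u$ is {\em admissible} if
$\lambda [\nabla^2 u + \chi] \in \Gamma$. The standard examples are
$\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$, $l < k$, on the
G{\aa}rding cone $\Gamma_k$.

On closed manifolds, second derivative bounds for \eqref{eq} go back to
Li~\cite{LiYY90} and Urbas~\cite{Urbas02}, who controlled the curvature terms
by further hypotheses on $f$. Guan replaced these hypotheses by the existence
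of a generalized subsolution. Variants with other notions of subsolution were
later obtained by Guan~\cite{Guan23} and Sz\'ekelyhidi~\cite{Sze18}, and
Delloque~\cite{Delloque} has recently carried the method over to equations
which are only almost spectral.

Some notation is needed for the statement. Put
$\sup_{\partial \Gamma} f = \sup_{\lambda_0 \in \partial \Gamma}
\limsup_{\lambda \to \lambda_0} f (\lambda)$.
For $\sup_{\partial \Gamma} f < \sigma < \sup_{\Gamma} f$ the set
$\Gamma^{\sigma} = \{\lambda \in \Gamma: f (\lambda) > \sigma\}$ is nonempty,
and its boundary is the level surface $\{f = \sigma\} \subset \Gamma$.
The region $\cC_{\sigma}^+$ inside the tangent cone at infinity of this surface
consists of the points $\mu$ from which only a bounded part of the surface is
visible, that is, for which
\begin{equation}
\label{cone}
\Big\{\lambda \in \partial \Gamma^{\sigma}:
   \sum f_i (\lambda) (\mu_i - \lambda_i) \leq 0 \Big\}
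\;\; \mbox{is bounded}.
\end{equation}
This explicit form of Guan's definition is the one in \cite[Section 2]{GN};
see also \cite[Section 2]{Sze18}.

\begin{theorem}[Guan]
\label{main}
Let $f$ satisfy \eqref{ell} and \eqref{conc}, let
$\psi \in C^2 (M \times \bfR) \cap C^1 (\bM \times \bfR)$, and let
$u \in C^4 (M) \cap C^2 (\bM)$ be an admissible solution of \eqref{eq} with
values in $[a, b]$. Denote by $\ul{\psi} (x)$ and $\hat{\psi} (x)$ the minimum
and the maximum of $\psi (x, \cdot)$ on $[a, b]$. Assume that
$\delta := \inf_{\bM} \ul{\psi} - \sup_{\partial \Gamma} f > 0$ and that some
$\ul{u} \in C^2 (\bM)$ satisfies
\begin{equation}
\label{sub}
\lambda [\nabla^2 \ul{u} + \chi] (x) \in \cC_{\hat{\psi} (x)}^+
\;\; \mbox{for all $x \in \bM$}.
\end{equation}
Then, with the boundary term omitted if $\partial M = \emptyset$,
\begin{equation}
\label{est}
|\nabla^2 u| \leq C_0 \Big(1 + \max_{\bM} |\nabla u|^2
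  + \max_{\partial M} |\nabla^2 u|\Big) e^{A (u - \inf_M u)}
\;\; \mbox{on $\bM$},
\end{equation}
where $C_0$ and $A$ are independent of $u$ and of $1/\delta$. Consequently
\[ \max_{\bM} |\nabla^2 u| \leq
   C_1 \Big(1 + \max_{\partial M} |\nabla^2 u|\Big), \]
and $|\nabla^2 u| \leq C_2 e^{A (u - \inf_M u)}$ if $M$ is closed, with
$C_1$, $C_2$ depending on $|u|_{C^1 (\bM)}$ and not on $1/\delta$.
\end{theorem}

\begin{remark}
\label{data}
By the {\em data} we mean $(\bM, g)$, the $C^2$ norms of $\chi$ and $\ul{u}$,
and the $C^2$ norm of $\psi$ on $M \times [a, b]$, which as in \cite{Guan14} is
understood to be finite. The constants $C_0$ and $A$ depend only on the data
and on the integer $m$ of Lemma~\ref{lem-sub}, which quantifies \eqref{sub}.
The same $m$ remains valid when $\psi$ is decreased, and $\ul{\psi}$ never
appears in the estimates.
\end{remark}

The last two assertions of Theorem~\ref{main} are the ones stated in
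\cite{Guan14}. Bounds which, like \eqref{est}, are quadratic in the gradient
are known from \cite{HMW}, \cite{Guan23} and \cite{Sze18}; here this form
requires no additional work.

The proofs in \cite{Guan14}, \cite{Guan23} and \cite{Sze18} have two
substantial parts. The first is a study of the convex surface
$\partial \Gamma^{\sigma}$. It yields a lower bound for the linearized operator
applied to $\ul{u} - u$ or, in the latter two papers, an alternative whose
branches are treated separately. The second deals with the third order terms
created by a test function
$\log \lambda_1 + \phi (|\nabla u|^2) + \cdots$, where $\lambda_1$ is the
largest eigenvalue of $\nabla^2 u + \chi$. It needs the formula of
Andrews~\cite{Andrews94} and Gerhardt~\cite{Gerhardt96} for the second
derivatives of a function of eigenvalues, a partition of the indices, and a
suitably convex $\phi$.

We replace both parts by the tangent plane inequality \eqref{tan}. Applied to
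a rank one perturbation of $\nabla^2 \ul{u} + \chi$, it gives the lower bound at
once, up to a harmless error. Applied to $\nabla^2 u + \chi$ in a frame which
rotates along a geodesic, it gives a twice differentiated equation in which the
angular velocity is a free parameter. For the test function
\[ e^{\eta} \lambda_1 + |\nabla u|^2, \;\;
   \eta = A (\ul{u} - u) + \mbox{const}, \]
the angular velocity $\frac{1}{2} \nabla \eta$ makes the dangerous third order
terms cancel. The only constant left to choose is $A$.

The ingredients have precedents. Putting $\ul{u} - u$ into the test function is
Guan's idea. The description of subsolutions by rays which underlies
Lemma~\ref{lem-sub} comes from Trudinger~\cite{Trudinger95} and
Sz\'ekelyhidi~\cite{Sze18}, and a matrix version appears in \cite{Delloque}.
Concavity at a rank one perturbation is familiar from boundary barriers, as in
\cite{Guan99}. Differentiation along rotations is used for boundary estimates in
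\cite{CNS3} and \cite{ITW}, and a free first order motion of the frame occurs in
the tensor maximum principle of Andrews~\cite{Andrews07}. Adding
$|\nabla u|^2$ to a second derivative is Bernstein's device; see
\cite{Chen05} for its use on manifolds. Our contribution is the way these are
combined, in particular the cancellation in \eqref{key}.

Section~\ref{sec-C} contains three elementary lemmas, and Theorem~\ref{main} is
proved in Section~\ref{sec-G}. The remarks in Section~\ref{sec-R} are not needed
for the proof.

\section{Consequences of concavity}
\label{sec-C}

Write $F (S) = f (\lambda [S])$ for a symmetric matrix or tensor $S$ with
$\lambda [S] \in \Gamma$, and ${\bf 1} = (1, \ldots, 1)$. Since
$\Gamma + \ol{\Gamma_n} \subset \Gamma$ and $f$ is increasing, adding a
nonnegative matrix to $S$ keeps $\lambda [S]$ in $\Gamma$ and does not decrease
$F (S)$. Recall also that
\begin{equation}
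\label{trace}
\sum \lambda_i > 0 \;\; \mbox{in $\Gamma$}.
\end{equation}
Otherwise averaging over permutations would give $c {\bf 1} \in \Gamma$ with
$c \leq 0$, hence $0 \in \Gamma$ and $\Gamma = \bfR^n$.

The first lemma is the well known tangent plane inequality for $F$
(cf.~\cite{CNS3}).

\begin{lemma}
\label{lem-tan}
If $\lambda \in \Gamma$ and $\lambda [S] \in \Gamma$, then
\begin{equation}
\label{tan}
F (S) - f (\lambda) \leq \sum f_i (\lambda) (S_{ii} - \lambda_i).
\end{equation}
\end{lemma}

\begin{proof}
The diagonal of $S$ is the image of $\lambda [S]$ under a doubly stochastic
matrix, so by Birkhoff's theorem it is a convex combination of permutations of
$\lambda [S]$. It therefore lies in $\Gamma$, and
$F (S) \leq f (S_{11}, \ldots, S_{nn})$. Now use that $f$ lies below its tangent
plane at $\lambda$.
\end{proof}

Next we differentiate \eqref{tan} in a rotating frame.

\begin{lemma}
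\label{lem-rot}
Let $S (t)$ be a $C^2$ curve of symmetric matrices with
$S (0) = \mathrm{diag} (\lambda)$, $\lambda \in \Gamma$, such that
$h (t) = F (S (t))$ is $C^2$. Put $f_i = f_i (\lambda)$. Then at $t = 0$ we have
$h' = \sum f_i S'_{ii}$ and, for every $p \in \bfR^n$,
\begin{equation}
\label{rot}
h'' \leq \sum f_i S''_{ii} + \sum (f_i - f_1) r_i, \;\;\;
r_i := 2 p_i S'_{1i} + \tfrac{1}{2} (\lambda_1 - \lambda_i) p_i^2.
\end{equation}
\end{lemma}

\begin{proof}
Define a skew-symmetric matrix $B$ on the standard basis by
\[ B e_1 = - \tfrac{1}{2} \sum_{i > 1} p_i e_i, \;\;\;
   B e_i = \tfrac{1}{2} p_i e_1 \;\; (i > 1). \]
The numbers $s_i (t) = S (t) (e^{tB} e_i, e^{tB} e_i)$ are the diagonal entries
of $e^{-tB} S (t) e^{tB}$, a symmetric matrix with the same eigenvalues as
$S (t)$. By \eqref{tan}, the function $\sum f_i s_i (t) - h (t)$ has a minimum at
$t = 0$. At that point $s_i' = S'_{ii}$ and
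\[ s_i'' = S''_{ii} + 4 S' (B e_i, e_i) + 2 S (B e_i, B e_i)
           - 2 \lambda_i |B e_i|^2. \]
Thus $s_i'' = S''_{ii} + r_i$ for $i > 1$, while
$s_1'' = S''_{11} - \sum_{i > 1} r_i$. The two assertions are the first and
second order conditions for the minimum.
\end{proof}

The last lemma is the only place where \eqref{sub} is used. Set
$\ul{U} = \nabla^2 \ul{u} + \chi$, and identify vectors with covectors by $g$.

\begin{lemma}
\label{lem-sub}
Assume \eqref{sub}. There is an integer $m \geq 1$ such that for all
$x \in \bM$ and all unit vectors $\xi \in T_x \bM$, the left side of
\begin{equation}
\label{rank}
F \Big(\ul{U} (x) + m \, \xi \otimes \xi - \frac{g}{m}\Big)
  > \hat{\psi} (x) + \frac{1}{m}
\end{equation}
is defined and the inequality holds.
\end{lemma}

\begin{proof}
The pairs $(x, \xi)$ satisfying \eqref{rank} form an open subset of the compact
unit sphere bundle, and this subset increases with $m$. So it suffices to find
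$m$ for one given pair. Let $\sigma = \hat{\psi} (x)$, let
$\mu_1 \geq \cdots \geq \mu_n$ be the eigenvalues of $\ul{U} (x)$, and put
$\mu^t = (\mu_1 + t, \mu_2, \ldots, \mu_n)$ for $t \geq 0$.

Suppose $\mu^t \notin \Gamma^{\sigma}$. The half line $\mu^t + s {\bf 1}$,
$s \geq 0$, eventually enters $\Gamma^{\sigma}$, so it contains a point
$\lambda \in \partial \Gamma^{\sigma}$. As $\lambda_i \geq \mu_i$ for all $i$,
this point lies in the bounded set \eqref{cone}, and
$t \leq \lambda_1 - \mu_1$ is bounded. Hence $\mu^t \in \Gamma^{\sigma}$ for
large $t$.

For $R \geq 0$ the eigenvalues $\kappa_1 \geq \cdots \geq \kappa_n$ of
$\ul{U} (x) + R \, \xi \otimes \xi$ satisfy $\kappa_i \geq \mu_i$ and
$\kappa_1 \geq \mu_n + R$ by the min-max principle. We can therefore fix $R$ with
$F (\ul{U} (x) + R \, \xi \otimes \xi) > \sigma$. By the continuity and
monotonicity of $F$, \eqref{rank} holds for all large $m \geq R$.
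\end{proof}

\section{The global second derivative bound}
\label{sec-G}

We now prove Theorem~\ref{main}. Let
\[ U = \nabla^2 u + \chi, \;\;\; \Psi (x) = \psi (x, u (x)), \;\;\;
   K = 1 + \max_{\bM} |\nabla u|^2. \]
Take $m$ from Lemma~\ref{lem-sub} and, for a constant $A \geq m$ to be chosen,
set
\[ \eta = A \Big(\ul{u} - u - \max_{\bM} (\ul{u} - u)\Big) \leq 0. \]
The letter $C$ denotes constants $\geq 1$ which depend only on the data of
Remark~\ref{data}; in particular they do not depend on $A$ or $K$. Subscripts on
$u$, $\eta$, $\Psi$, and subscripts after a comma, indicate covariant derivatives
in an orthonormal basis. By the Ricci identities,
\begin{equation}
\label{ricci}
|U_{ij,k} - U_{ik,j}| \leq C \sqrt{K}, \;\;\;
|U_{11,ii} - U_{ii,11}| \leq C (\sqrt{K} + |\nabla^2 u|).
\end{equation}

Let the function
\[ W (x, \xi) = e^{\eta} \, U (\xi, \xi) + |\nabla u|^2, \;\;\;
   \xi \in T_x \bM, \; |\xi| = 1, \]
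attain its maximum at $(x_0, e_1)$. We shall show that
\begin{equation}
\label{goal}
\max W \leq C \Big(A^2 K + \max_{\partial M} |\nabla^2 u|\Big).
\end{equation}
This implies \eqref{est}. Indeed, the largest eigenvalue of $U$ is everywhere at
most $e^{-\eta} \max W$, it controls $|U|$ by \eqref{trace}, and
$- \eta \leq A (u - \inf u) + A \, \mathrm{osc} \, \ul{u}$.

The vector $e_1$ is an eigenvector of $U (x_0)$ for its largest eigenvalue
$\lambda_1$. Complete it to an orthonormal basis in which
$U (x_0) = \mathrm{diag} (\lambda)$. We may assume $x_0 \in M$ and
$\lambda_1 \geq K$, since \eqref{goal} is clear otherwise. From now on everything
is evaluated at $x_0$, where by \eqref{trace} and the chain rule
\begin{equation}
\label{size}
|\nabla^2 u| + |\nabla^2 \Psi| \leq C \lambda_1, \;\;\;
|\nabla \Psi| \leq C \sqrt{K}, \;\;\; |\nabla \eta| \leq C A \sqrt{K}.
\end{equation}
With $f_i = f_i (\lambda)$ write
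\[ L v = \sum f_i \nabla_{ii} v, \;\;\; T = 1 + \sum f_i, \;\;\;
   Q = \sum f_i \lambda_i^2, \]
and note that $f_1 \lambda_1 \leq Q/\lambda_1$.

\medskip
{\em Step 1. Two positive terms.}
Apply \eqref{tan} to $S = \ul{U} + m \, e_1 \otimes e_1 - g/m$. As
$f (\lambda) = \Psi \leq \hat{\psi}$, \eqref{rank} gives
$L (\ul{u} - u) \geq T/m - m f_1$. Since $A \geq m$, it follows that
\begin{equation}
\label{Leta}
\lambda_1 L \eta \geq \frac{A}{m} \lambda_1 T - \frac{A^2 Q}{\lambda_1}.
\end{equation}

Extend the basis by parallel transport along the geodesics from $x_0$.
Lemma~\ref{lem-rot}, applied to the matrix of $U$ along the geodesic with
direction $e_k$, gives $\sum_i f_i U_{ii,k} = \Psi_k$. Using \eqref{ricci} and
$2 u_{ii}^2 \geq \lambda_i^2 - C$, we obtain
\begin{equation}
\label{Lgrad}
L |\nabla u|^2 = 2 \sum_{i,k} f_i (u_{ki}^2 + u_k u_{ki,i}) \geq Q - C K T.
\end{equation}

\medskip
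{\em Step 2. The cancellation.}
In the extended frame, $e^{\eta} U_{11} + |\nabla u|^2$ has a local maximum at
$x_0$. The first order condition is
$e^{\eta} (U_{11,i} + \lambda_1 \eta_i) = - 2 \sum_k u_k u_{ki}$. Together with
\eqref{ricci}, \eqref{size} and $e^{\eta} \leq 1$, it shows that
\begin{equation}
\label{first}
e^{\eta} |U_{1i,1}| \leq C A \sqrt{K} \lambda_1.
\end{equation}
The second order condition gives
\[ 0 \geq e^{-\eta} L |\nabla u|^2 + \lambda_1 L \eta
   + \sum f_i \big(U_{11,ii} + 2 \eta_i U_{11,i} + \lambda_1 \eta_i^2\big). \]
Now use \eqref{rot} along the geodesic with direction $e_1$, taking
$p_i = \eta_i$. After dropping the nonnegative term
$\frac{1}{2} f_1 \sum (\lambda_1 - \lambda_i) \eta_i^2$, it reads
\[ 0 \geq \Psi_{11} + 2 f_1 \sum \eta_i U_{1i,1}
   - \sum f_i \big(U_{ii,11} + 2 \eta_i U_{1i,1}
   + \tfrac{1}{2} (\lambda_1 - \lambda_i) \eta_i^2\big). \]
Adding the last two inequalities and multiplying by $e^{\eta}$, we find
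\begin{equation}
\label{key}
0 \geq L |\nabla u|^2 + e^{\eta} (\lambda_1 L \eta + E_1 + E_2),
\end{equation}
where
\[ \begin{aligned}
E_1 & = \Psi_{11} + \sum f_i (U_{11,ii} - U_{ii,11})
        + 2 \sum f_i \eta_i (U_{11,i} - U_{1i,1}), \\
E_2 & = 2 f_1 \sum \eta_i U_{1i,1}
        + \tfrac{1}{2} \sum f_i (\lambda_1 + \lambda_i) \eta_i^2.
\end{aligned} \]

\medskip
{\em Step 3. Conclusion.}
The sums in $E_1$ involve only commutators, so \eqref{ricci} and \eqref{size}
give
\[ E_1 \geq - C (\lambda_1 + A K) T. \]
In $E_2$ we use \eqref{first} for the first sum. For the second we use
$\lambda_1 + \lambda_i \geq - \lambda_i^2/\lambda_1$, which holds because
$\lambda_1^2 + \lambda_1 \lambda_i + \lambda_i^2 \geq 0$. The result is
\[ e^{\eta} E_2 \geq - C A^2 K \Big(f_1 \lambda_1 + \frac{Q}{\lambda_1}\Big)
   \geq - \frac{2 C A^2 K Q}{\lambda_1}. \]
Inserting these two bounds, \eqref{Leta} and \eqref{Lgrad} into \eqref{key}, we
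arrive at
\begin{equation}
\label{final}
0 \geq \Big[\Big(\frac{A}{m} - C\Big) e^{\eta} \lambda_1 - C A K\Big] T
     + \Big[1 - \frac{C A^2 K}{\lambda_1}\Big] Q.
\end{equation}
With this $C$, choose $A = (C + 1) m$. If $e^{\eta} \lambda_1 > C A^2 K$, then
both brackets are positive, because $A \geq 1$ and $e^{\eta} \leq 1$. That is
impossible, since $T, Q > 0$. Hence $\max W \leq C A^2 K + K$, which proves
\eqref{goal} and Theorem~\ref{main}. \qed

\section{Extensions and remarks}
\label{sec-R}

\subsection{The subsolutions of Guan~\cite{Guan23} and
Sz\'ekelyhidi~\cite{Sze18}}
Condition \eqref{sub} served only to show, in the proof of Lemma~\ref{lem-sub},
that $\mu^t \in \Gamma^{\sigma}$ for large $t$. By \eqref{ell} this is also true
if $\ul{u}$ is admissible and $F (\ul{U}) \geq \hat{\psi}$, as in \cite{Guan23}.
More generally it is true if $\ul{u}$ is a $\cC$-subsolution in the sense of
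\cite{Sze18}, meaning that $(\mu + \Gamma_n) \cap \partial \Gamma^{\sigma}$ is
bounded at every $x$. Indeed, if $\mu^t \notin \ol{\Gamma^{\sigma}}$, the point
$\lambda$ found in that proof lies in $\mu + \Gamma_n$. So
$\mu^t \in \ol{\Gamma^{\sigma}}$ for large $t$, and a further increase of $t$
puts $\mu^t$ in $\Gamma^{\sigma}$. Thus \eqref{est} holds under either of these
hypotheses in place of \eqref{sub}, with no growth condition on $f$ and no lower
bound for $\sum f_i$.

\subsection{The inequality of Andrews and Gerhardt}
When $\lambda_1 > \lambda_i$ for all $i > 1$, the choice
$p_i = - 2 S'_{1i}/(\lambda_1 - \lambda_i)$ turns the last sum in \eqref{rot}
into
\[ - 2 \sum_{i > 1} \frac{f_i - f_1}{\lambda_1 - \lambda_i} (S'_{1i})^2. \]
This is the part of the Andrews--Gerhardt formula used in \cite{Urbas02} and
\cite{Guan14}. There it has to be weighed against another quadratic expression
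in third derivatives, and the comparison succeeds only for some of the indices.
With $p = \nabla \eta$ all third derivatives enter linearly and every index is
treated alike.

\subsection{The boundary barrier}
The boundary estimate \cite[Theorem 1.5]{Guan14} is a separate result, which we
do not reprove. Its proof draws on the geometry of $\cC_{\sigma}^+$ through the
barrier inequality of \cite[Lemma 4.1]{Guan14}, and that inequality also follows
from Lemma~\ref{lem-sub}, applied on a closed collar of $\partial M$. Let $d$ be
the distance to $\partial M$, and define $L$ and $T$ at each point as in
Section~\ref{sec-G}. Taking $\xi = \nabla d$ in \eqref{rank} and using
\eqref{tan} gives $L (\ul{u} - u) + m \sum f_i d_i^2 \geq T/m$. Therefore
\[ L \Big(u - \ul{u} + t d - \frac{m d^2}{2}\Big)
   \leq - \frac{T}{m} + (t - m d) L d \leq - \frac{T}{2m} \]
as soon as the constant $t > 0$ and the distance $d$ are small.

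\begin{thebibliography}{99}

\bibitem{Andrews94}
B. Andrews, {\em Contraction of convex hypersurfaces in Euclidean space},
Calc. Var. Partial Differential Equations {\bf 2} (1994), 151--171.

\bibitem{Andrews07}
B. Andrews, {\em Pinching estimates and motion of hypersurfaces by curvature
functions}, J. Reine Angew. Math. {\bf 608} (2007), 17--33.

\bibitem{CNS3}
L. Caffarelli, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for
nonlinear second order elliptic equations, III: Functions of the eigenvalues of
the Hessian}, Acta Math. {\bf 155} (1985), 261--301.

\bibitem{Chen05}
S. Chen, {\em Local estimates for some fully nonlinear elliptic equations},
Int. Math. Res. Not. (2005), 3403--3425; arXiv:math/0510652.

\bibitem{Delloque}
R. Delloque, {\em On polynomial complex Hessian equations I: Non-linear
non-spectral elliptic Hessian equations on Riemannian manifolds},
arXiv:2610.06529.

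\bibitem{Gerhardt96}
C. Gerhardt, {\em Closed Weingarten hypersurfaces in Riemannian manifolds},
J. Differential Geom. {\bf 43} (1996), 612--641.

\bibitem{Guan99}
B. Guan, {\em The Dirichlet problem for Hessian equations on Riemannian
manifolds}, Calc. Var. Partial Differential Equations {\bf 8} (1999), 45--69.

\bibitem{Guan14}
B. Guan, {\em Second-order estimates and regularity for fully nonlinear elliptic
equations on Riemannian manifolds}, Duke Math. J. {\bf 163} (2014), 1491--1524;
arXiv:1211.0181.

\bibitem{Guan23}
B. Guan, {\em The Dirichlet problem for fully nonlinear elliptic equations on
Riemannian manifolds}, Adv. Math. {\bf 415} (2023), 108899; arXiv:1403.2133.

\bibitem{GN}
B. Guan and X. Nie, {\em Second order estimates for fully nonlinear elliptic
equations with gradient terms on Hermitian manifolds}, arXiv:2108.03308.

\bibitem{HMW}
Z. Hou, X.-N. Ma and D. Wu, {\em A second order estimate for complex Hessian
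equations on a compact K\"ahler manifold}, Math. Res. Lett. {\bf 17} (2010),
547--561.

\bibitem{ITW}
N. Ivochkina, N. Trudinger and X.-J. Wang, {\em The Dirichlet problem for
degenerate Hessian equations}, Comm. Partial Differential Equations {\bf 29}
(2004), 219--235.

\bibitem{LiYY90}
Y.-Y. Li, {\em Some existence results for fully nonlinear elliptic equations of
Monge-Amp\`ere type}, Comm. Pure Appl. Math. {\bf 43} (1990), 233--271.

\bibitem{Sze18}
G. Sz\'ekelyhidi, {\em Fully non-linear elliptic equations on compact Hermitian
manifolds}, J. Differential Geom. {\bf 109} (2018), 337--378; arXiv:1501.02762.

\bibitem{Trudinger95}
N. S. Trudinger, {\em On the Dirichlet problem for Hessian equations},
Acta Math. {\bf 175} (1995), 151--164.

\bibitem{Urbas02}
J. Urbas, {\em Hessian equations on compact Riemannian manifolds}, in: Nonlinear
Problems in Mathematical Physics and Related Topics II, Kluwer/Plenum, New York,
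2002, 367--377.

\end{thebibliography}

\end{document}
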